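\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\R{{\mathbf R}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\P{{\mathbf P}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Aut{\mathrm{Aut}}
\def\Alt{\mathrm{Alt}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\PGL{\mathrm{PGL}}
\def\hgt{\mathrm{ht}}
\def\dv{\mathrm{div}}
\def\fchar{\mathrm{char}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Isogenies and congruences of hyperelliptic jacobians]
{Isogenies and congruences of hyperelliptic jacobians of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

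\begin{document}
\maketitle

\section{Definitions, notations, statements}

Throughout the paper $K$ is a field of characteristic different from $2$, $K_s\subset K_a$ are its separable and algebraic closures, and $\Gal(K)=\Aut(K_a/K)$. Homomorphisms of abelian varieties are always taken over $K_a$. The kernel of multiplication by $N$ on an abelian variety $J$ is denoted by $J_N$.

The letter $n$ stands for an {\sl even} integer $\ge 10$. A separable polynomial $f\in K[x]$ of degree $n$ defines the hyperelliptic curve $C_f:y^2=f(x)$ of genus $(n-2)/2$, its jacobian $J(C_f)$, the Galois group $\Gal(f)\subset\Sn$ and the algebra $K_f=K[x]/fK[x]$. We call $\Gal(f)$ {\sl large} if it contains $\An$. Our starting point is the following result of Zarhin \cite[Theorem 1.1 and Corollary 1.5]{Z1}.

\begin{thm}\label{zarhin}
Let $f,h\in K[x]$ be separable polynomials of degree $n$, and let $\Gal(f)$ be large. Then $\End(J(C_f))=\Z$. If $\Gal(h)$ is also large and the extensions $K_f/K$, $K_h/K$ are not isomorphic, then $\Hom(J(C_f),J(C_h))=0$.
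\end{thm}

The proof uses the Galois module $J(C_f)_2$, which depends only on $K_f$. So it cannot separate the curves that come from different generators of one field. The later criteria of \cite{Z2,Z3} also require $f$ and $h$ to split differently. One would like to know whether the condition ``the fields are not isomorphic'' can be replaced by the weakest possible one, ``the curves are not isomorphic''. We show that for large $n$ it can, for a wide class of curves, and that points of order $4$ suffice to tell the curves apart.

\begin{defn}
We call $f$ and $h$ {\sl congruent modulo $4$} if there are a group isomorphism $\iota:J(C_f)_4\to J(C_h)_4$ and a character $\chi:\Gal(K)\to\{\pm1\}$ such that $\iota\sigma=\chi(\sigma)\sigma\iota$ for all $\sigma\in\Gal(K)$. Thus the two Galois modules are isomorphic up to a quadratic twist. No compatibility with Weil pairings is required.

We call $f$ and $h$ {\sl equivalent} if $C_f\cong C_h$ over $K_a$, or if $\fchar(K)>0$ and one of the curves is $K_a$-isomorphic to an iterated Frobenius twist of the other. Equivalent polynomials have isogenous jacobians.
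\end{defn}

\begin{defn}\label{mild}
Let $K=\C(B)$, where $B$ is a smooth projective curve, and let $m$ be a positive integer with $2m+4\le n$. We call $f$ {\sl $m$-mild} if for every $v\in B$ there is $\gamma_v\in\PGL_2(K)$ such that
$$f_v(x)=\prod_{f(\alpha)=0}(x-\gamma_v(\alpha))$$
has coefficients in the local ring $O_v$ and its reduction has at least $n-m$ simple roots. In this case we put
$$\Delta(f)=\sum_{v\in B}v(\mathrm{disc}(f_v)).$$
\end{defn}

For any two choices of $\gamma_v$, some three roots have distinct reductions in both coordinates. Hence the two choices differ by an element of $\PGL_2(O_v)$, and $\Delta(f)$ is well defined. Mildness allows any number of bad fibers, with arbitrary singularities, provided that in each fiber they involve at most $m$ of the $n$ branch points.

\begin{thm}[Main Theorem]\label{main}
There are absolute constants $n_0$ and $\varepsilon>0$ with the following property. Let $K$ be the function field of a complex curve of genus $q$. Let $n\ge n_0$ and $m\le\varepsilon n/(\log n)^4$. Let $f,h\in K[x]$ be separable $m$-mild polynomials of degree $n$, and let $\Gal(f)$ be large. If $q>0$, assume that $\max(\Delta(f),\Delta(h))\ge 2n^2q$. Then the following conditions are equivalent:
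\begin{enumerate}
\item[(i)] $\Hom(J(C_f),J(C_h))\ne0$;
\item[(ii)] $f$ and $h$ are congruent modulo $4$;
\item[(iii)] $C_f$ and $C_h$ are isomorphic over $K_a$.
\end{enumerate}
\end{thm}

The implication (i)$\Rightarrow$(iii) is a Torelli theorem for isogeny classes. The implication (ii)$\Rightarrow$(i) is a statement of Frey--Mazur type. For elliptic curves over function fields such statements were proved by Bakker and Tsimerman \cite{BT}; see also \cite{Sa}. There the level has to be large, and at level $4$ every elliptic curve lies in a rational family of congruent curves \cite{Sg}. In Theorem \ref{main} the level is $4$ in every large dimension, and it cannot be lowered to $2$ (Example \ref{ex1}).

Our second result needs no hypothesis on the reductions, and it holds over number fields as well. By a {\sl global field} we mean a number field or the function field of a curve over a perfect field $k$. Put $\tau_K=1$ in the first case and $\tau_K=0$ in the second. For a non-archimedean place $v$ with residue field $k(v)$, put $\deg v=\log\#k(v)/[K:\Q]$ and $\deg v=[k(v):k]$ respectively. Let $\hgt(f)$ be the logarithmic projective height of the coefficient vector of $f$, in the same normalization. For irreducible $f$, let $\delta_v$ be the exponent of $v$ in the discriminant of $K_f/K$, and put
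$$D(f)=\sum_{v:\ \delta_v\le n/\log n}\delta_v\deg v .$$

\begin{thm}\label{global}
There are absolute constants $n_0$ and $c$ with the following property. Let $K$ be a global field, let $f,h\in K[x]$ be separable of degree $n\ge n_0$, and let $\Gal(f)$ be large. Suppose that
$$D(f)>c\,(\log n)^3\,\bigl(\hgt(f)+\hgt(h)+\tau_Kn\bigr).$$
If $\Hom(J(C_f),J(C_h))\ne0$, or merely if $f$ and $h$ are congruent modulo $4$, then $f$ and $h$ are equivalent.
\end{thm}

The discriminant has degree $2n-2$ in the coefficients, so the factor $(\log n)^3$ should be compared with $2n-2$.

\begin{cor}\label{overQ}
Let $f,h\in\Z[x]$ be separable of degree $n\ge n_0$, with all coefficients at most $H$ in absolute value, and let $\Gal(f)$ be large. Suppose that the product of the primes that divide $\mathrm{disc}(f)$ exactly once exceeds $(e^nH^2)^{c(\log n)^3}$. Then conditions {\rm(i)--(iii)} of Theorem \ref{main} are equivalent for $K=\Q$.
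\end{cor}

\begin{rem}
We do not know whether mildness can be dropped from Theorem \ref{main}. Over number fields we prove nothing about pairs that violate the inequality of Theorem \ref{global}. The constants are effective, but $n_0$ is very large.
\end{rem}

In \S\ref{proofm} we deduce these results from four auxiliary statements, which are proved in \S\S\ref{four}--\ref{sing}.

\section{Proof of Main Theorem}\label{proofm}

Let $\alpha_1,\dots,\alpha_n$ be the roots of $f$ and $\beta_1,\dots,\beta_n$ the roots of $h$. We let $\Gal(K)$ act on the indices by $\sigma(\alpha_i)=\alpha_{\sigma i}$. For distinct $i,j,k,l$ put
$$\lambda_f(i,j;k,l)=\frac{(\alpha_i-\alpha_k)(\alpha_j-\alpha_l)}{(\alpha_i-\alpha_l)(\alpha_j-\alpha_k)},$$
and define $\lambda_h$ in the same way. We will often use that a large Galois group is $(n-2)$-transitive.

\begin{lem}\label{isog}
If $\Gal(f)$ is large and $\Hom(J(C_f),J(C_h))\ne0$, then $f$ and $h$ are congruent modulo $4$.
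\end{lem}

\begin{prop}\label{squares}
Let $\Gal(f)$ be large and let $f,h$ be congruent modulo $4$. Then the roots of $h$ can be numbered so that:
\begin{enumerate}
\item[(a)] $\sigma(\beta_i)=\beta_{\sigma i}$ for all $i$ and all $\sigma\in\Gal(K)$;
\item[(b)] for all distinct $i,j,k,l$, the product $\lambda_f(i,j;k,l)\,\lambda_h(i,j;k,l)$ is a square in $K(\alpha_i,\alpha_j,\alpha_k,\alpha_l)$.
\end{enumerate}
\end{prop}

Now let $K$ be a global field and $L$ the splitting field of $f$. A non-archimedean place $w$ of $L$ is regarded as a valuation with $w(K^*)=\Z$. For an archimedean place $w$ over $v$, put $w(a)=-\log|a|_w$ and $\deg v=[K_v:\R]/[K:\Q]$. For a function $\phi$ on the places of $L$ we write
$$\langle\phi\rangle=\sum_v\frac{\deg v}{\#\{w\mid v\}}\sum_{w\mid v}\phi(w).$$
For $a\in L^*$ the product formula reads $\langle w(a)\rangle=0$, and the height of $a$ is $\hgt(a)=\langle\max(0,w(a))\rangle$. In the situation of Proposition \ref{squares} all the cross-ratios $\lambda_f$ are conjugate. We denote their common height by $\eta_f$, and define $\eta_h$ likewise.

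\begin{thm}\label{disc}
There is an absolute constant $c_0\ge1$ such that the following holds for all sufficiently large $n$ and all global fields $K$. If $\Gal(f)$ is large and $f,h$ are congruent modulo $4$ but not equivalent, then
$$D(f)\le c_0\,n(\log n)^3(\eta_f+\eta_h+\tau_K).$$
\end{thm}

For the last auxiliary statement let $K=\C(B)$, with $B$ of genus $q$, and let $f$ be irreducible and $m$-mild. For $w\mid v$ put
$$a_{ij}(w)=w(\gamma_v(\alpha_i)-\gamma_v(\alpha_j))\ge0 .$$
Choose one place $w$ over each $v$. A {\sl crossing} of $f$ is a pair $(v,\{i,j\})$ such that the inertia group of $w$ fixes $i$ and $j$, and $a_{ij}(w)=1$. The number of crossings does not depend on the choices.

\begin{thm}\label{cross}
Put $d=\Delta(f)/(2n-2)$ and $R=\sum_v\delta_v$. If $m\ge2$, $d>2m$ and $d\ge nq$, then $f$ has at least
$$0.64\,nd-c_1m(R+d)\log n$$
crossings, where $c_1$ is an absolute constant.
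\end{thm}

\begin{rem}
Part (b) of Proposition \ref{squares} is a projectively invariant form of the condition that the points $(\alpha_i,\beta_i)$ have rational mutual distances for the quadratic form $xy$. The idea of adjoining the distances to many base points, and of proving that curves stay irreducible in the resulting cover, comes from work on rational distance sets by Solymosi and de Zeeuw \cite{SZ} and by Greenfeld, Iliopoulou and Peluse \cite{GIP}. Here the points are conjugate instead of rational, and we combine that idea with a determinant bound for discriminants in the style of Silverman \cite{Sn}. Theorem \ref{cross} rests on Langer's orbifold Miyaoka--Yau inequality \cite{La} and on the method of Ellenberg, Solymosi and Zahl \cite{ESZ} for counting tangencies.
\end{rem}

\begin{proof}[Proof of Theorem \ref{global} and Corollary \ref{overQ}]
By Lemma \ref{isog} we may assume that $f$ and $h$ are congruent modulo $4$. Both are irreducible, by Proposition \ref{squares}(a). A cross-ratio is a quotient of two multilinear forms with four terms each, so $\eta_f\le4\,\hgt(\alpha_1)+\tau_K\log4$. Gauss's lemma and Landau's inequality give $n\,\hgt(\alpha_1)\le\hgt(f)+\tau_K\log(n+1)$. The same holds for $h$, and Theorem \ref{global} follows from Theorem \ref{disc}.

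For $f\in\Z[x]$ the number $\mathrm{disc}(f)$ is the discriminant of an order in $K_f$. So $\delta_p=1$ whenever $p$ divides $\mathrm{disc}(f)$ exactly once. This gives the Corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (iii)$\Rightarrow$(i) is obvious, and (i)$\Rightarrow$(ii) is Lemma \ref{isog}. Suppose that (ii) holds and (iii) fails. Choose $\varepsilon$ with $16c_0\varepsilon\le1$ and $9c_0c_1\varepsilon\le0.02$, and then take $n_0$ large. We may assume that $m\ge2$.

Number the roots as in Proposition \ref{squares}. Then $\Gal(h)$ is large too, so by symmetry we may assume that $\Delta(f)\ge\Delta(h)$. Let $d$, $R$, $a_{ij}$ be attached to $f$ as above, so that $d\ge nq$. Let $b_{ij}$ be the analogue of $a_{ij}$ for $h$. By double transitivity,
$$\langle a_{ij}\rangle=\frac{\Delta(f)}{n(n-1)}=\frac{2d}{n}=:A,\qquad\langle b_{ij}\rangle\le A .$$

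{\sl Step 1. There are many crossings.} We have
$$w(\lambda_f(i,j;k,l))=a_{ik}+a_{jl}-a_{il}-a_{jk},$$
so $\eta_f\le2A$, and similarly $\eta_h\le2A$. Inertia fixes each root with simple reduction. Hence $\delta_v\le m$ for all $v$, and $D(f)=R$. Theorem \ref{disc} gives
$$R\le8c_0\,d(\log n)^3 .$$
If $q=0$, then $R\ge2n-2$ by the Hurwitz formula, and therefore $d>2m$. If $q>0$, then $d\ge n>2m$. By Theorem \ref{cross} and the choice of $\varepsilon$, the number of crossings is at least $0.62\,nd\ge0.62\binom n2A$.

{\sl Step 2. The roots of $h$ collide at every crossing of $f$.} Write $i\sim_wj$ if $i=j$, or if $a_{ij}(w)\ge1$ and $b_{ij}(w)\ge1$. This is an equivalence relation, and its classes have at most $m$ elements.

Let $(v,\{i,j\})$ be a crossing. Choose two further indices $k,l$ whose roots have simple reduction for both $f$ and $h$. Then $w$ is unramified in $K(\alpha_i,\alpha_j,\alpha_k,\alpha_l)$, and
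$$w\bigl(\lambda_f(i,k;j,l)\lambda_h(i,k;j,l)\bigr)=1+b_{ij}(w).$$
By Proposition \ref{squares}(b) this is an even integer. Hence $i\sim_wj$.

Let $p_2$ and $p_3$ be the values of $\langle\cdot\rangle$ on the indicator functions of the conditions $i\sim_wj$ and $i\sim_wj\sim_wk$. They do not depend on the distinct indices $i,j,k$. Summing over the indices, we obtain
$$p_2\ge0.62A,\qquad p_3\le\frac{m}{n-2}\,p_2 .$$

{\sl Step 3. An interpolation determinant vanishes.} Let $\Theta$ be the determinant of the values of the eight monomials $x^ry^s$ ($0\le r\le3$, $0\le s\le1$) at the points $(\alpha_j,\beta_j)$, $1\le j\le8$. Put
$$\theta=\Theta^7\prod_{i<j\le8}(\alpha_i-\alpha_j)^{-3}(\beta_i-\beta_j)^{-1}.$$
Consider a fractional linear transformation with determinant $\rho$ and denominator $\ell$. Applied to the $\alpha_j$, it multiplies $\Theta$ by $\rho^{12}\prod\ell(\alpha_j)^{-3}$ and $\prod(\alpha_i-\alpha_j)$ by $\rho^{28}\prod\ell(\alpha_j)^{-7}$. Applied to the $\beta_j$, it multiplies $\Theta$ by $\rho^4\prod\ell(\beta_j)^{-1}$. In both cases $\theta$ is unchanged. So we may compute $w(\theta)$ in the coordinates that Definition \ref{mild} provides for $f$ and for $h$. Let $\Theta_w$ be the determinant in these coordinates.

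Suppose that $\Theta\ne0$. The product formula for $\theta$ gives
$$\langle w(\Theta_w)\rangle=\tfrac{28}{7}\bigl(3\langle a_{12}\rangle+\langle b_{12}\rangle\bigr)\le16A .$$
On the other hand, the entries of $\Theta_w$ are integral, and two rows with $i\sim_wj$ differ by entries of valuation $\ge1$. So a class that meets $\{1,\dots,8\}$ in $t\ge1$ elements contributes at least $t-1\ge\binom t2-\binom t3$ to $w(\Theta_w)$. Therefore
$$\langle w(\Theta_w)\rangle\ge28p_2-56p_3\ge17.36\Bigl(1-\frac{2m}{n-2}\Bigr)A>16A .$$
This contradiction shows that $\Theta=0$.

{\sl Step 4. Conclusion.} By conjugation, the determinant vanishes for any eight indices. So all $n$ points $(\alpha_j,\beta_j)$ lie on a divisor of bidegree $(3,1)$ in $\P^1\times\P^1$. A line $x=\mathrm{const}$ contains at most one of the points. Hence an irreducible curve of bidegree $(r,1)$, $r\le3$, contains at least $n-3$ of them.

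Step 3 applies equally with $x$ and $y$ interchanged. It yields an irreducible curve of bidegree $(1,s)$, $s\le3$, through at least $n-3$ of the points. The two curves have intersection number at most $10$ and at least $n-6$ common points. So they coincide, and have bidegree $(1,1)$.

It follows that $\lambda_f=\lambda_h$ for one quadruple of indices, and by conjugation for all of them. Thus one fractional linear transformation carries every $\alpha_j$ to $\beta_j$. This gives (iii), contrary to our assumption.
\end{proof}

\section{Points of order 4}\label{four}

We use the standard description of $J(C_f)_2$; see \cite[\S2]{Z1}. It is the group of subsets of $\{1,\dots,n\}$ of even cardinality, taken modulo complements. The subset $\{i,j\}$ corresponds to the class of $W_i-W_j$, where $W_i=(\alpha_i,0)$. The Weil pairing is $e_2(S,T)=(-1)^{\#(S\cap T)}$. This module is faithful for $\Sn$ and absolutely simple for $\An$.

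\begin{proof}[Proof of Lemma \ref{isog}]
By Theorem \ref{zarhin}, $\End(J(C_f))=\Z$. The two jacobians have the same dimension, so $\Hom(J(C_f),J(C_h))$ is an infinite cyclic group generated by an isogeny $\varphi$. The group $\Gal(K)$ acts on it through a character with values $\pm1$. Hence $\ker\varphi\cap J(C_f)_2$ is a Galois submodule. It is proper, because $\varphi$ is not divisible by $2$, and so it is zero. The restriction of $\varphi$ to $J(C_f)_4$ is therefore the required isomorphism.
\end{proof}

That points of order $4$ involve square roots of differences of the $\alpha_i$ is well known; see \cite{Y} and \cite{Z3}. We need a version that refers only to the Galois module. It comes from the usual formula of $2$-descent (compare \cite{Sch}), which we rederive.

\begin{proof}[Proof of Proposition \ref{squares}]
The map $\iota$ induces an isomorphism of Galois modules $J(C_f)_2\cong J(C_h)_2$. By faithfulness, $f$ and $h$ have the same splitting field. Comparing orders, we see that $\Gal(f)$ and $\Gal(h)$ are both $\An$ or both $\Sn$. All automorphisms of these groups are induced by $\Sn$, so there is a numbering that satisfies (a). With this numbering $\iota$ induces an automorphism of the Galois module of even subsets. That module is absolutely simple over $\F_2$, so the automorphism is the identity. In particular, $\iota$ preserves $e_2$.

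Let $P,Q\in J(C_f)_2$ be the classes of $D_P=W_i-W_j$ and $D_Q=W_k-W_l$. Put $\phi=(x-\alpha_k)/(x-\alpha_l)$. Then $\dv(\phi)=2D_Q$ and $\phi(D_P)=\lambda_f(i,j;k,l)$. Choose $\tilde P$ with $2\tilde P=P$, and represent it by a $K_s$-rational divisor $E$ whose support avoids $W_k$ and $W_l$. Write $2E=D_P+\dv(\psi)$ with $\psi\in K_s(C_f)$, and put
$$z_f=\phi(E)/\psi(D_Q).$$
Weil reciprocity gives $z_f^2=\lambda_f(i,j;k,l)$.

Let $\sigma\in\Gal(K)$ fix $i,j,k,l$. Then $2(\sigma E-E)=\dv(\sigma\psi/\psi)$, and the definition of the Weil pairing gives
$$e_2(\sigma\tilde P-\tilde P,Q)=\frac{\phi(\sigma E-E)}{(\sigma\psi/\psi)(D_Q)}=\frac{\sigma z_f}{z_f}.$$
Define $z_h$ in the same way, starting from $\iota\tilde P$. The point $\sigma\iota\tilde P-\iota\tilde P$ equals $\iota(\sigma\tilde P-\tilde P)$ if $\chi(\sigma)=1$, and $\iota(\sigma\tilde P-\tilde P-P)$ if $\chi(\sigma)=-1$. Since $e_2(P,Q)=1$, in both cases $\sigma z_h/z_h=\sigma z_f/z_f=\pm1$. So every such $\sigma$ fixes $z_fz_h$, which proves (b).
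\end{proof}

\section{Proof of Theorem \ref{disc}}\label{roots}

In this section $f$ and $h$ satisfy the hypotheses of Theorem \ref{disc}, and their roots are numbered as in Proposition \ref{squares}. For $j\ge3$ let $x_j$ be the image of $\alpha_j$ under the fractional linear transformation that sends $\alpha_1,\alpha_2,\alpha_3$ to $\infty,0,1$. Define $y_j$ in the same way from the roots of $h$. The $x_j$ are nonzero and distinct, and so are the $y_j$. For $i\ge3$ put
$$Q_i(x,y)=(1-x/x_i)(1-y/y_i).$$
For distinct $i,j\ge3$ we have $Q_i(x_j,y_j)=\lambda_f(j,2;i,1)\lambda_h(j,2;i,1)$. By Proposition \ref{squares}(b) this has a square root
$$u_i(j)\in K(\alpha_1,\alpha_2,\alpha_i,\alpha_j).$$
We choose the square root for one pair $(i,j)$ and transport it to the other pairs by conjugation. Then
\begin{equation}\label{equiv}
\sigma(u_i(j))=u_{\sigma i}(\sigma j)\quad\text{whenever $\sigma$ fixes $1$ and $2$.}
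\end{equation}
Put $u_I=\prod_{i\in I}u_i$ and $\Omega_r=\{r+3,\dots,n\}$. The main point is that many of the functions $u_I$ are linearly independent. We begin with a statement about plane curves.

\begin{lem}\label{curve}
Let $r\ge1$ and $\#\Omega_r\ge5$. Let $\Gamma$ be an irreducible affine plane curve over $K_a$ of degree less than $\#\Omega_r/4$ that contains $(x_j,y_j)$ for all $j\in\Omega_r$. Suppose that $\Gamma$ is stable under a subgroup of $\Gal(K)$ that fixes $1,\dots,r+2$ and induces all even permutations of $\Omega_r$. If $I$ is a nonempty proper subset of $\Omega_r$, then $\prod_{i\in I}Q_i$ is not a square in $K_a(\Gamma)$.
\end{lem}

\begin{proof}
Suppose that it is a square. By conjugation the same holds for every subset of $\Omega_r$ of that size. Exchanging one element, we see that $Q_i/Q_j$ is a square for all $i,j\in\Omega_r$.

The functions $x$ and $y$ are nonconstant on $\Gamma$. On the smooth projective model of $\Gamma$, let $D_i$ be the sum of the divisors of zeros of $x-x_i$ and of $y-y_i$. Then $D_i-D_j=\dv(Q_i/Q_j)$ is even. A point lies in the support of at most two of the $D_i$, so every $D_i$ is even. In particular, a zero of $x-x_i$ or of $y-y_i$ that does not lie over $(x_i,y_i)$ has even order.

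At least one of $x,y$ is a separating element of $K_a(\Gamma)$; by symmetry, say $x$. Let $a$ and $b$ be the degrees of the functions $x$ and $y$. They do not exceed $\deg\Gamma$. The closure of $\Gamma$ in $\P^1\times\P^1$ has arithmetic genus $(a-1)(b-1)$. Let $\delta$ be the sum of the delta invariants of its singular points, and let $e_P$ be the ramification indices of $x$. The Hurwitz formula gives
$$\sum_P(e_P-1)+2\delta\le2(a-1)b .$$
Let $\mu_i\ge1$ be the number of branches of $\Gamma$ at $(x_i,y_i)$. All other points over $x=x_i$ have $e_P\ge2$. So this fiber contributes at least $(a-\mu_i)/2$ to the sum. The point $(x_i,y_i)$ contributes at least $\mu_i-1$ to $\delta$. Hence
$$\#\Omega_r\cdot(a-1)/2\le2(a-1)b .$$
Since $\#\Omega_r>4b$, we get $a=1$.

Thus $y=\rho(x^N)$ on $\Gamma$, where $\rho$ is a separable rational function and $N$ is $1$ or a power of $\fchar(K)$. Since $N$ is odd, all zeros of $\rho-y_i$ but at most one have even order. The Hurwitz formula for $\rho$ gives $\#\Omega_r\cdot(\deg\rho-1)/2\le2(\deg\rho-1)$, so $\deg\rho=1$. Therefore $\lambda_h=\lambda_f^N$ for quadruples in $\Omega_r$, and by conjugation for all quadruples. This means that $f$ and $h$ are equivalent, a contradiction.
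\end{proof}

\begin{lem}\label{indep}
If $r^22^r\le n/8$, then the $2^r$ functions $u_I$, $I\subset\{3,\dots,r+2\}$, are linearly independent over $K_a$ on every subset of $\Omega_r$ with at least $2^r$ elements.
\end{lem}

\begin{proof}
Put $F=K(\alpha_1,\dots,\alpha_{r+2})$. The image of $\Gal(F)$ in the permutation group of $\Omega_r$ contains the alternating group $\Alt(\Omega_r)$, so it is transitive on the subsets of any given size. By \eqref{equiv} it is enough to prove independence on all of $\Omega_r$.

We use induction on $r$, the case $r=0$ being trivial. Let $r\ge1$, and suppose that there is a nontrivial relation $\sum c_Iu_I=0$ on $\Omega_r$. By \eqref{equiv} and Galois descent we may take $c_I\in F$. Note that $\#\Omega_r>n/2+1$.

In the affine space with coordinates $x,y,U_3,\dots,U_{r+2}$, consider the set $Z$ given by
$$U_i^2=Q_i(x,y)\quad(3\le i\le r+2),\qquad\sum c_IU_I=0,$$
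where $U_I=\prod_{i\in I}U_i$. The $Q_i$ are independent modulo squares in $K_a(x,y)$. So the quadratic equations define an integral surface, whose coordinate ring is free over $K_a[x,y]$ with basis $(U_I)$. Hence all irreducible components of $Z$ are curves. By B\'ezout's inequality the sum of their degrees is at most $r2^r\le n/8$.

The set $Z$ contains the points $P_j=(x_j,y_j,u_3(j),\dots,u_{r+2}(j))$, $j\in\Omega_r$, and $\Gal(F)$ permutes its components. Let $\Gamma'$ be a component through some $P_j$. The set $\{j:P_j\in\Gamma'\}$ has fewer than $\#\Omega_r$ translates under $\Alt(\Omega_r)$, so it is all of $\Omega_r$. The stabilizer of $\Gamma'$ has index less than $\#\Omega_r$ in $\Gal(F)$. Since $\Alt(\Omega_r)$ has no proper subgroup of such small index, this stabilizer induces all even permutations of $\Omega_r$.

Therefore Lemma \ref{curve} applies to the image $\Gamma$ of $\Gamma'$ under the finite projection to the $(x,y)$-plane. It shows that any $r+1$ of the functions $Q_i$, $i\in\Omega_r$, are independent modulo squares in $K_a(\Gamma)$. The field $K_a(\Gamma')$ is obtained from $K_a(\Gamma)$ by adjoining $r$ square roots. So there is $k\in\Omega_r$ such that $Q_k$ is not a square in $K_a(\Gamma')$. The equation $U_k^2=Q_k$ then defines an integral double cover $\Gamma''$ of $\Gamma'$. It is a curve of degree at most $r2^{r+1}$, and it contains the points $(P_j,u_k(j))$, $j\in\Omega_r\setminus\{k\}$.

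By the induction hypothesis the monomials $U_I$, $I\subset\{3,\dots,r+1\}$, are independent on the points $P_j$, hence on $\Gamma'$. So the monomials $U_I$, $I\subset\{3,\dots,r+1\}\cup\{k\}$, are independent on $\Gamma''$. A nontrivial linear combination of them has degree at most $r$, and so has at most $r^22^{r+1}\le n/4$ zeros on $\Gamma''$. Hence the corresponding functions $u_I$ are independent on $\Omega_r\setminus\{k\}$.

Now apply an element of $\Gal(K)$ that fixes $1,\dots,r+1$ and sends $k$ to $r+2$. By \eqref{equiv}, the functions $u_I$, $I\subset\{3,\dots,r+2\}$, are independent on a subset of $\Omega_r$. This contradicts the assumed relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
Let $r$ be the largest integer with $r^22^r\le n/8$, and put $M=2^r$. Then
\begin{equation}\label{sizeM}
r+2\le\log_2n,\qquad M\ge\frac{n}{16(\log_2n)^2}.
\end{equation}
Fix $T\subset\Omega_r$ with $M$ elements. By Lemma \ref{indep}, the determinant $\Theta$ of the matrix $(u_I(j))$, $j\in T$, $I\subset\{3,\dots,r+2\}$, is not zero. For a place $w$ of $L$ put
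$$\Lambda(w)=w(\Theta)-\sum_{j\in T}\min_Iw(u_I(j)).$$
We have $\min_Iw(u_I(j))=\sum_i\min(0,w(u_i(j)))$ and $\hgt(u_i(j))\le(\eta_f+\eta_h)/2$. So the product formula gives
\begin{equation}\label{upper}
\langle\Lambda\rangle\le Mr(\eta_f+\eta_h)/2 .
\end{equation}
At the non-archimedean places $\Lambda\ge0$. At the archimedean places Hadamard's inequality gives $\Lambda\ge-\frac12M\log M\ge-Mr/2$. We now improve the lower bound at the ramified places.

Let $w\mid v$ be non-archimedean. Let $K'$ be the maximal unramified extension of $K_v$, and $O'$ its ring of integers. The residue field of $v$ is perfect, so each extension $K'(\alpha_j)/K'$ is totally ramified. Its ring of integers is $O'[\pi_j]$ for any uniformizer $\pi_j$. Choose the $\pi_j$ compatibly with the action of the inertia group. For $j\ne j'$ put $d_w(j,j')=w(\pi_j-\pi_{j'})$ if $j,j'$ lie in one orbit of inertia, and $d_w(j,j')=0$ otherwise. These numbers do not depend on the uniformizers, and
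\begin{equation}\label{different}
\sum_{j\ne j'}d_w(j,j')=\delta_v ,
\end{equation}
the sum being over ordered pairs. An orbit of length $e$ contributes at least $e-1$ to $\delta_v$. So inertia moves at most $2\delta_v$ indices.

Suppose that the inertia group of $w$ fixes $1,\dots,r+2$. Divide each row of the matrix by an entry of least valuation, using the same column for all rows in one orbit. The new determinant has valuation $\Lambda(w)$. By \eqref{equiv}, the rows in one orbit are now the values at the $\pi_j$ of a single vector of polynomials over $O'$. Taking divided differences of these rows, we obtain
\begin{equation}\label{local}
\Lambda(w)\ge\sum_{\{j,j'\}\subset T}d_w(j,j').
\end{equation}

Let $\delta_v\le n/\log n$, and fix distinct $j,j'\in T$. Consider the function of $w$ that equals $d_w(j,j')$ if inertia fixes $1,\dots,r+2$, and $0$ otherwise. Since $\Gal(f)$ is $(r+4)$-transitive, its mean over $w\mid v$ can be computed by fixing $w$ and replacing $(j,j',1,\dots,r+2)$ by a uniformly random tuple of distinct indices. Choose these indices in order. At each step there are at least $n/2$ candidates, of which inertia moves at most $2n/\log n$. By \eqref{different} and \eqref{sizeM} the mean is at least
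$$\frac{\delta_v}{n^2}\Bigl(1-\frac4{\log n}\Bigr)^{r+2}\ge\frac{\kappa\,\delta_v}{n^2},$$
where $\kappa>0$ is an absolute constant. Summing \eqref{local} over $v$, we get
$$\langle\Lambda\rangle\ge\binom M2\frac{\kappa D(f)}{n^2}-\frac{\tau_KMr}{2}.$$
Together with \eqref{upper} this gives
$$D(f)\le\frac{n^2r}{\kappa(M-1)}\,(\eta_f+\eta_h+\tau_K),$$
and the theorem follows from \eqref{sizeM}.
\end{proof}

\section{Proof of Theorem \ref{cross}}\label{sing}

We need the following case of Langer's inequality \cite[Theorem 0.3]{La}. The condition $a\mu_P\le1$ guarantees that the pair $(Y,aX)$ is log canonical.

\begin{thm}\label{langer}
Let $X$ be an irreducible curve of geometric genus $g$ on a smooth complex projective surface $Y$. For a singular point $P$ of $X$, let $\mu_P$ be its multiplicity and $r_P$ the number of its branches. Let $0<a\le1$ be rational. Suppose that $a\mu_P\le1$ for all $P$ and that a multiple of $K_Y+aX$ is effective. Then
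$$(K_Y+aX)^2\le3\Bigl(c_2(Y)+a(2g-2)+\sum_P\bigl(ar_P-a\mu_P+a^2\mu_P^2/4\bigr)\Bigr).$$
\end{thm}

\begin{proof}[Proof of Theorem \ref{cross}]
All implied constants are absolute. We may take $\gamma_v=1$ for almost all $v$. Let $Y\to B$ be the $\P^1$-bundle with generic fiber $\P^1_K$ on which $\gamma_v(x)$ is a fiber coordinate near each $v$. Let $X\subset Y$ be the closure of the point $f=0$. It is an irreducible curve, given by $f_v=0$ near the fiber over $v$. Let $\tilde X$ be its normalization and $g$ its genus. Then
$$2g-2=R+n(2q-2).$$

Let $F$ be the numerical class of a fiber, and $S$ the rational class with $S^2=0$ and $S\cdot F=1$. Then $K_Y\equiv-2S+(2q-2)F$ and $c_2(Y)=-2(2q-2)$. The degree of the discriminant of the finite flat map $X\to B$ is $\Delta(f)=2p_a(X)-2-n(2q-2)$. The adjunction formula therefore gives
$$X\equiv nS+dF .$$

Call $(v,\{i,j\})$ a {\sl collision} if $a_{ij}(w)>0$. Call it a {\sl tangency} if inertia fixes $i,j$ and $a_{ij}(w)\ge2$. At each $v$ inertia moves at most $2\delta_v$ indices, and each index takes part in fewer than $m$ collisions. So all but at most $2mR$ collisions are crossings or tangencies.

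{\sl Step 1. A lower bound for the number $N$ of collisions.} If $\nu_P$ roots specialize to a singular point $P$ of $X$, then $2\le\mu_P\le\nu_P\le m$. Hence $\sum\mu_P^2\le4\sum\binom{\nu_P}2\le4N$. Put $a=1/m$. The class
$$K_Y+aX\equiv(an-2)S+(ad+2q-2)F$$
has positive square and positive degree on the fibers, since $n,d>2m$. By Riemann--Roch a multiple of it is effective. Theorem \ref{langer} and the inequality $r_P\le\mu_P$ give
$$2(an-2)(ad+2q-2)\le3\bigl((an-2)(2q-2)+aR+a^2N\bigr).$$
Multiplying by $m^2$ and using $nq\le d$, we obtain
\begin{equation}\label{coll}
N\ge\tfrac23nd-m(R+2d).
\end{equation}

{\sl Step 2. Coordinates.} Write $Y=\P(\mathcal E)$ with $\mathcal E$ normalized, of degree $-e$, and let $C_0\equiv S-\frac e2F$ be the corresponding section \cite[V.2]{Ha}. We have $e\ge-2q$ by \cite[V.2.12]{Ha}, and $X\cdot C_0=d-ne/2\ge0$. So $|e|\le2d/n$.

The bundle $\mathcal E$ is an extension of a line bundle of degree $-e$ by the trivial one. Its twist by a line bundle of degree $|e|+2q\le4d/n$ is therefore generated by global sections. Let $\xi$ be the ratio of two generically independent sections of this twist. Then $\xi$ is a coordinate on all but $O(d/n)$ fibers of $Y$. As a function on $\tilde X$ it generates $K_f$ over $K$, and
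$$\deg\xi\le X\cdot C_0+4d\le6d .$$

Choose a nonconstant $t\in K$ of degree at most $q+1$, and put $\xi'=\mathrm d\xi/\mathrm dt$. On $\tilde X$ the form $\mathrm d\xi$ has at most $12d$ poles, and $\mathrm dt$ has at most $2g-2+2n(q+1)=R+4nq$ zeros. So
$$\deg\xi'\le R+16d .$$

Discard the tangencies over the poles of $t$, over the zeros of $\mathrm dt$ on $B$, and over the points where $\xi$ is not a fiber coordinate. There are $O(d/n+1)$ such points, each with at most $m^2$ tangencies. Discard also the tangencies that occur at poles of $\xi$; there are at most $6dm$ of them. In all we have discarded $O(md)$ tangencies.

At each remaining tangency $(v,\{i,j\})$, the values $\xi_i,\xi_j$ of $\xi$ at the two roots are distinct power series in $t-t(v)$. They have the same {\sl jet} $(v,\xi_i(v),\xi_i'(v))$. Define the {\sl weight} of such a jet as the number of points of $\tilde X$, unramified over $v$, at which it occurs. The weight lies between $2$ and $m$.

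{\sl Step 3. An upper bound for the number of tangencies.} Put $b=\lceil4900\log_2n\rceil$. Fix a power of two $J$ with $2\le J\le m$. Let $\mathcal J$ be the set of jets with weight in $[J,2J)$, and suppose that $p=\#\mathcal J>0$. Each tangency contributes at least $4$ to $\Delta(f)$, so $p<nd$. Put
$$k=\bigl\lfloor\sqrt{pn/(bd)}\bigr\rfloor<n,\qquad l=\bigl\lfloor\sqrt{pd/(bn)}\bigr\rfloor .$$
Let $v_0$ be a pole of $t$. Consider the polynomials $\Phi(x,z)$ with $\deg_x\Phi\le k$, $\deg_z\Phi\le b$ and coefficients in $H^0(B,O_B((l+q)v_0))$. They form a space of dimension at least $(b+1)(k+1)(l+1)>p$. So some nonzero $\Phi$ vanishes at all jets in $\mathcal J$. Choose one with $\deg_z\Phi$ as small as possible.

We claim that the function $\Phi(\xi,\xi')$ on $\tilde X$ is not zero. Suppose that it is. Then $\deg_z\Phi>0$, because $\xi$ has degree $n>k$ over $K$. If $\xi_i$ and $\xi_j$ share a jet in $\mathcal J$, then
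$$0=\Phi(\xi_i,\xi_i')-\Phi(\xi_j,\xi_j')=(\xi_i-\xi_j)U+(\xi_i'-\xi_j')V,$$
where $U,V$ are power series and $V(v)$ is the value of $\partial\Phi/\partial z$ at the jet. The order of $\xi_i'-\xi_j'$ is one less than the order of $\xi_i-\xi_j$. Hence $V(v)=0$. So the nonzero polynomial $\partial\Phi/\partial z$ vanishes on $\mathcal J$, contrary to the choice of $\Phi$. This proves the claim.

The function $\Phi(\xi,\xi')$ has at least $Jp$ zeros. Counting its poles, we get
$$Jp\le n(l+q)+6dk+b(R+16d)\le7\sqrt{pnd/b}+b(R+17d).$$
Multiply by $J$ and use $7J\sqrt{pnd/b}\le\frac12J^2p+\frac{49}{2}nd/b$. This gives
$$J^2p\le49\,nd/b+2Jb(R+17d).$$
The jets in $\mathcal J$ account for at most $2J^2p$ tangencies. There are at most $\log_2n$ values of $J$, and their sum is at most $2m$. So the total number of tangencies, including the discarded ones, is at most
$$0.02\,nd+O(m(R+d)\log n).$$
Subtracting this number and $2mR$ from \eqref{coll}, we obtain the required number of crossings.
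\end{proof}

\section{Examples}

\begin{ex}\label{ex1}
Let $\tilde X$ be a complex curve of genus $g$, and let $t:\tilde X\to\P^1$ be a map of degree $n\ge n_0$ with simple ramification points and distinct critical values. Its monodromy group is $\Sn$. Put $K=\C(t)$. Let $\alpha$ be the ratio of two general sections of a line bundle of degree $d\ge2g+3$ on $\tilde X$, and let $f$ be the minimal polynomial of $\alpha$ over $K$.

The line bundle separates any four points. So two coincidences among the values of $\alpha$ on one fiber of $t$ impose two conditions, and they do not occur for general $\alpha$. Similarly, $\alpha$ is injective on each of the finitely many ramified fibers. Hence $f$ is $2$-mild, with $\Delta(f)=2(n-1)d$.

The numbers $a_{ij}(w)$ are valuations of cross-ratios, so different values of $d$ give non-isomorphic curves. We obtain infinitely many curves $C_f$ with the same field $K_f=\C(\tilde X)$, and therefore with the same Galois module $J(C_f)_2$. Theorem \ref{zarhin} does not separate any two of them. By Theorem \ref{main}, any two that are not isomorphic over $K_a$ have non-isomorphic modules $J(C_f)_4$, and there are no nonzero homomorphisms between their jacobians.
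\end{ex}

\begin{ex}
Fix a sufficiently large $n$, and order the polynomials $f\in\Z[x]$ of degree $n$ by the maximum $H(f)$ of the absolute values of their coefficients. A positive proportion of them have squarefree discriminant \cite{BSW}. Almost all have $\Gal(f)=\Sn$ and $|\mathrm{disc}(f)|\ge H(f)^{2n-3}$. Let $f$ have these three properties, with $H(f)$ large. Then Corollary \ref{overQ} applies to {\sl every} separable $h\in\Z[x]$ of degree $n$ with
$$H(h)\le H(f)^{\,n/(2c(\log n)^3)} .$$
This range includes the minimal polynomials of the powers $\alpha_1^r$ for all $r$ up to a constant multiple of $n/(\log n)^3$. Throughout it, the Galois module $J(C_f)_4$ determines $C_f$ up to isomorphism over $\bar{\Q}$.
\end{ex}

\end{document}
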